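\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\fine}{\mathrm{fine}}
\newcommand{\ap}{\mathrm{ap}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The fine distortion of a BV mapping]
{The fine distortion of a BV mapping and the Radon--Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

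\begin{abstract}
We show that for $f\in\BV(\R^n;\R^m)$, the fine distortion number equals the linear
dilatation of the matrix $\tfrac{dDf}{d|Df|}$ at $|Df|$-a.e.\ point, whether it is defined
by an upper or by a lower limit. With the upper limit this is true for every Banach space
target, and outside the jump set even for the density topology. With the lower limit it is
true precisely for the targets that have the Radon--Nikod\'ym property.
\end{abstract}

\maketitle

\section{Introduction}

The quasiconformality of a homeomorphism of $\R^n$, $n\ge2$, can be read either from its
derivative or from the shape of the images of small balls. To describe this shape for a
mapping $f$ from $\R^n$ into a normed space, take $x\in U\subset\R^n$ and $r>0$, and put
\begin{align*}
L_{f,U}(x,r)&:=\sup\{\|f(z)-f(x)\|\colon z\in U,\ |z-x|\le r\},\\
l_{f,U}(x,r)&:=\inf\{\|f(z)-f(x)\|\colon z\in U,\ |z-x|\ge r\}.
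\end{align*}
Let $H_{f,U}(x,r):=L_{f,U}(x,r)/l_{f,U}(x,r)$, with the value $\infty$ when
$L_{f,U}(x,r)=\infty$ or $l_{f,U}(x,r)=0$. A homeomorphism $f$ of $\R^n$ is quasiconformal
exactly when $\limsup_{r\to0}H_{f,\R^n}(x,r)$ is a bounded function of $x$. By a theorem of
Heinonen and Koskela \cite{HK}, it is enough to bound the lower limit.

A mapping of bounded variation may be unbounded in every ball, and so for such mappings an
exceptional set has to be discarded. Lahti \cite{L-rank}, see also \cite{L-GL}, considered
the first of the two numbers
\[
H_f^{\fine}(x):=\inf_U\limsup_{r\to0}H_{f,U}(x,r),\qquad
h_f^{\fine}(x):=\inf_U\liminf_{r\to0}H_{f,U}(x,r),
\]
where $U$ ranges over the $1$-finely open sets containing $x$. He proved that if
$f\in\BV(\R^n;\R^n)$ has precise representative $f^*$, then at $|Df|$-a.e.\ point
$H_{f^*}^{\fine}$ is finite if and only if the matrix $A:=\tfrac{dDf}{d|Df|}$ is invertible.

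In this paper we compute the number, replace the upper limit by the lower one, and determine
which targets are allowed. We also discard larger sets: define $H_f^{\ap}$ and $h_f^{\ap}$
in the same way, with $U$ ranging over all sets that contain $x$ and have density one at
$x$. Then
\begin{equation}\label{eq:order}
h_f^{\ap}\le h_f^{\fine}\le H_f^{\fine}\qquad\textrm{and}\qquad
h_f^{\ap}\le H_f^{\ap}\le H_f^{\fine}.
\end{equation}
We compare these numbers with the linear dilatation
\[
\kappa_f(x):=\frac{\max_{|v|=1}|A(x)v|}{\min_{|v|=1}|A(x)v|}\in[1,\infty],
\]
which is finite if and only if $A(x)$ has rank $n$.

\begin{theorem}\label{thm:Euclidean}
Let $f\in\BV(\R^n;\R^m)$, with $n\ge2$ and $m\ge1$. Then
\[
h_{f^*}^{\fine}(x)=H_{f^*}^{\fine}(x)=\kappa_f(x)\qquad\textrm{for }|Df|\textrm{-a.e.\ }x\in\R^n.
\]
Outside the jump set $J_f$, also $H_{f^*}^{\ap}=\kappa_f$ holds $|Df|$-a.e.
\end{theorem}

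In particular, at almost every point of the singular part of $Df$, the distortion tends to
infinity along \emph{all} radii, whichever fine neighborhood is used.
Theorem \ref{thm:Euclidean} is a special case of our main theorem. The definitions for
Banach space valued mappings are given in Section \ref{sec:prelis}.

\begin{theorem}\label{thm:main}
Let $V$ be a Banach space and let $f\in\BV(\R^n;V)$, $n\ge2$. Then:
\begin{enumerate}[{\rm(1)}]
\item $H_{f^*}^{\fine}(x)=\kappa_f(x)$ for $|Df|$-a.e.\ $x\in\R^n$;
\item $H_{f^*}^{\ap}(x)=\kappa_f(x)$ for $|Df|$-a.e.\ $x\in\R^n\setminus J_f$;
\item if $V$ has the Radon--Nikod\'ym property, then $h_{f^*}^{\fine}(x)=\kappa_f(x)$ for
$|Df|$-a.e.\ $x\in\R^n$.
\end{enumerate}
\end{theorem}

The jump set must be excluded in (2), since the characteristic function of a ball has
$H_{f^*}^{\ap}\le1$ and $\kappa_f=\infty$ on the sphere. The next theorem shows that (3)
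characterizes the Radon--Nikod\'ym property, and that (2) and (3) have no common
strengthening to $h_{f^*}^{\ap}$.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$.
\begin{enumerate}[{\rm(1)}]
\item If a Banach space $V$ does not have the Radon--Nikod\'ym property, then there is
$f\in\BV(\R^n;V)$ with $h_{f^*}^{\fine}<\infty=\kappa_f$ in a set of positive
$|D^cf|$-measure.
\item There is $u\in\BV(\R^n)$ with $h_{u^*}^{\ap}\le4$ and $\kappa_u=\infty$ in a set of
positive $|D^cu|$-measure.
\end{enumerate}
\end{theorem}

For the absolutely continuous and jump parts of $Df$ we adapt the arguments of
\cite{L-rank}, where the bound $H_{f^*}^{\fine}\le2\kappa_f$ is obtained from the fine
differentiability theorem of \cite{L-FQ}; see \cite{LaLi} for that theorem in metric spaces.
The main issue is the Cantor part. In \cite{L-rank} it is treated by blowing up along a
specially chosen sequence of radii, which gives no information on the lower limit. A
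different lower limit, with a moving center, two different radii and no exceptional set, is
shown to be infinite on the singular part in \cite{L-Alb}, for injective mappings between
Ahlfors regular spaces of the same dimension.

Like \cite{L-rank}, we rely on Alberti's rank one theorem \cite{Al}, but we take no
blow-ups. We first show that at Cantor points the increments of $f$ are controlled by those
of one real-valued function. This is done by slicing, in the spirit of the proof of the
chain rule by Ambrosio and Dal Maso \cite{ADM}. From it we derive a reverse Poincar\'e
inequality that is valid at every small radius. The curves used for
Theorem \ref{thm:sharp}(1) are a variant of Ostrovskii's thick families of geodesics
\cite{Os}.

\section{Notation and definitions}\label{sec:prelis}

\subsection{Basic notation and definitions}

Throughout, $n\ge2$, and $C$ stands for positive constants depending only on $n$. We use
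$\mathcal L^n$ for Lebesgue outer measure and $\mathcal H^{n-1}$ for Hausdorff measure, and
we write points as $x=(x',x_n)\in\R^{n-1}\times\R$. A set $U$ has density one at $x$ if
$\mathcal L^n(B(x,r)\setminus U)=o(r^n)$ as $r\to0$. An approximate limit is a limit along
such a set. For a unit vector $\theta$, the orthogonal projection onto $\theta^\perp$ is
$\pi_\theta$. Lines parallel to $\theta$ are oriented by $\theta$, and both ``a.e.\ line''
and $\int\cdots d\ell$ refer to the measure $\mathcal H^{n-1}$ on $\theta^\perp$.

A real Banach space $V$ has the \emph{Radon--Nikod\'ym property} (RNP) if every $V$-valued
measure of finite variation has a Bochner integrable density with respect to its variation.
Finite-dimensional and reflexive spaces have the RNP, whereas $c_0$ and $L^1(0,1)$ do not,
and the property passes to closed subspaces; see \cite{DU}. A Bochner integrable mapping
takes almost all of its values in a separable subspace. Hence we may take $V$ to be
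separable, and we fix a linear isometric embedding $V\subset\ell^\infty$. Thus $p\in V$ has
coordinates $p_j$, $j\in\N$, and $\|p\|=\sup_j|p_j|$.

\subsection{Radon measures}\label{sec:Radon}

Let $\mu$ be a positive Radon measure on $\R^n$ and let $\varphi$ be a Bochner
$\mu$-integrable mapping. At $\mu$-a.e.\ $x$ we have
\begin{equation}\label{eq:Lebesgue}
\mu(K)>0\qquad\textrm{and}\qquad\int_K\|\varphi-\varphi(x)\|\,d\mu=o(\mu(K))
\end{equation}
as $K$ shrinks to $x$ through the balls with center $x$ of any fixed norm; see
\cite[2.8.9, 2.8.18, 2.9.9]{Fe}. On the real line, \eqref{eq:Lebesgue} also holds for
closed intervals having $x$ as an end point, because there the uncentered maximal operator
is of weak type $(1,1)$ for every Radon measure.

\subsection{Functions of bounded variation}

For real-valued functions we use the theory in \cite[Chapter 3]{AFP}. We write
$f\in\BV(\R^n;V)$ if $f\in L^1(\R^n;V)$ and the distributional derivatives $D_vf$,
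$v\in\R^n$, are $V$-valued measures of finite variation. Then each coordinate $f_j$ is in
$\BV(\R^n)$. We let $\mu=|Df|$ be the least measure that majorizes every $|Df_j|$; this is
the variation of $Df$ in the operator norm. Write $Df_j=a_j\mu$, where the
$a_j\colon\R^n\to\R^n$ are Borel functions with $\sup_j|a_j|=1$, and set
\[
N_x(v):=\sup_j|\langle a_j(x),v\rangle|,\qquad
\kappa_f(x):=\frac{\max_{|v|=1}N_x(v)}{\min_{|v|=1}N_x(v)}.
\]
The seminorm $N_x(v)$ is the density of $|D_vf|$ with respect to $\mu$. If $V$ has the RNP,
then $Df=A\mu$ for a Bochner integrable field of linear maps $A(x)\colon\R^n\to V$, and
$N_x(v)=\|A(x)v\|$. So for $V=\R^m$ we recover the number $\kappa_f$ of the introduction,
which does not depend on the matrix norm used to define $|Df|$.

Let $f_j^*(x)$ be the upper limit, as $r\to0$, of the mean values of $f_j$ in $B(x,r)$. The
precise representative is $f^*:=(f_j^*)_{j\in\N}$. It is the limit of the mean values of $f$
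whenever this limit exists. The quantity $\|f^*(y)-f^*(x)\|=\sup_j|f_j^*(y)-f_j^*(x)|$ is
understood to be $\infty$ if one of the coordinates is infinite. For $V=\R^m$ the mean
values converge $\mathcal H^{n-1}$-a.e., and $\mathcal H^{n-1}$-null sets can be removed
from $U$, so that the choice of coordinates does not matter.

The jump set $J_f:=\bigcup_jJ_{f_j}$ is countably $\mathcal H^{n-1}$-rectifiable, and $\mu$
vanishes on $\mathcal H^{n-1}$-null sets. Let $\mu=\mu^a+\mu^s$ be the Lebesgue
decomposition. The Cantor part $\mu^c=|D^cf|$ is the restriction of $\mu^s$ to
$\R^n\setminus J_f$. Alberti's theorem \cite{Al}, applied to $(f_1,\ldots,f_k)$ for every
$k$, shows that the vectors $a_j(x)$ are all parallel at $\mu^s$-a.e.\ $x$. Thus
\begin{equation}\label{eq:rank one}
a_j(x)=\eta_j(x)\xi(x),\qquad|\xi(x)|=1,\qquad\sup_j|\eta_j(x)|=1
\qquad\textrm{for }\mu^s\textrm{-a.e.\ }x,
\end{equation}
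with Borel functions $\xi$ and $\eta_j$. We choose the sign of $\xi(x)$ so that
$\eta_j(x)>1/2$ for some $j$. At these points $N_x(v)=|\langle\xi(x),v\rangle|$, and so
$\kappa_f(x)=\infty$. If $V$ has the RNP, then $\eta(x):=(\eta_j(x))_j=A(x)\xi(x)$ is a unit
vector of $V$.

We also note that for $w_j\in\BV_{\loc}(\R^n)$ and a positive Radon measure $\sigma$,
\begin{equation}\label{eq:sup rule}
|Dw_j|\le\sigma\ \textrm{ for all }j,\quad w:=\sup_j|w_j|\in L^1_{\loc}(\R^n)
\qquad\Longrightarrow\qquad|Dw|\le\sigma.
\end{equation}
This follows by mollification for finitely many functions, and then by lower semicontinuity.

\subsection{One-dimensional sections of $\BV$ functions}\label{sec:sections}

Fix a unit vector $\theta$. By \cite[Theorems 3.103, 3.107, 3.108]{AFP}, the following holds
for a.e.\ line $\ell$ parallel to $\theta$ and every $j$. The restriction $f_{j,\ell}$ of
$f_j^*$ to $\ell$ has bounded variation, its jump set is $J_{f_j}\cap\ell$, and at each
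point it is the mean of its one-sided limits. Moreover,
$D_\theta f_j=\int Df_{j,\ell}\,d\ell$ and $|D_\theta f_j|=\int|Df_{j,\ell}|\,d\ell$.

It follows that $|D_\theta f|$ does not charge null families of lines, so it has a
disintegration. By the uniqueness of disintegrations (see \cite[Theorem 2.28]{AFP}),
\begin{equation}\label{eq:slices}
|D_\theta f|=\int\nu_\ell\,d\ell\qquad\textrm{and}\qquad
Df_{j,\ell}=b_j\nu_\ell\ \textrm{ for a.e.\ }\ell,\quad\textrm{where }
b_j(x):=\frac{\langle a_j(x),\theta\rangle}{N_x(\theta)}.
\end{equation}
We have $\sup_j|b_j|=1$ where $N_x(\theta)>0$. Hence for a.e.\ $\ell$, the atoms of
$\nu_\ell$ are the points of $J_f\cap\ell$, and
\begin{equation}\label{eq:oscillation}
\|f^*(y)-f^*(z)\|\le\nu_\ell([y,z])\qquad\textrm{for all }y,z\in\ell.
\end{equation}
On a.e.\ line, $f^*=f\in V$ at almost every point. By \eqref{eq:oscillation} the one-sided
limits then lie in $V$, and so $f^*$ maps a.e.\ line into $V$. In particular,
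$f^*(x)\in V$ for $\mu$-a.e.\ $x$.

\subsection{Capacities and fine topology}

The capacity $\capa_1(F)$ of $F\subset\R^n$ is the infimum of $\|w\|_{W^{1,1}(\R^n)}$ over
the functions $w$ that are at least $1$ in a neighborhood of $F$. The set $F$ is
\emph{$1$-thin} at $x$ if $\capa_1(F\cap B(x,r))=o(r^{n-1})$ as $r\to0$. A set is
\emph{$1$-finely open} if its complement is $1$-thin at each of its points.

The capacity is countably subadditive, and $\capa_1(B(x,r))\le Cr^{n-1}$ for $r\le1$, so
that $\capa_1\le C\mathcal H^{n-1}$. Integration along lines gives
\begin{equation}\label{eq:projection}
\mathcal H^{n-1}(\pi_\theta(F))\le\capa_1(F),
\end{equation}
see \cite[Section 3]{L-rank}. Therefore a $1$-finely open set has density one at each of its
points, which proves \eqref{eq:order}. Finally, if $F$ is $1$-thin at $x\notin F$, then some
$1$-finely open set containing $x$ is disjoint from $F$; see \cite[Corollary 3.5]{L-Fed}.

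\section{Preliminary results}

In this section $f\in\BV(\R^n;V)$ is fixed. We start from the fine differentiability theorem
of \cite[Section 3]{L-FQ}.

\begin{theorem}\label{thm:fine diff}
If $w\in\BV_{\loc}(\R^n)$, then a.e.\ $x$ belongs to a $1$-finely open set $U$ such that
$w^*(y)=w^*(x)+\langle\nabla w(x),y-x\rangle+o(|y-x|)$ as $U\ni y\to x$.
\end{theorem}

\begin{lemma}\label{lem:metric diff}
For $\mu^a$-a.e.\ $x$ there are $\rho>0$ and a $1$-finely open set $U_0\ni x$ such that
\[
\|f^*(y)-f^*(x)\|=\rho N_x(y-x)+o(|y-x|)\qquad\textrm{as }U_0\ni y\to x.
\]
\end{lemma}

\begin{proof}
The sets $F_k:=\{x\colon\mu(B(x,r))\le kr^n\textrm{ for all }r>0\}$, $k\in\N$, cover almost
all of $\R^n$. Fix one of positive measure. Every $f_j^*$ is $Ck$-Lipschitz in $F_k$, see
\cite[Theorem 5.34]{AFP}, and so it has a $Ck$-Lipschitz extension $g_j$ from $F_k$ to
$\R^n$. Then $g:=(g_j)_j$ is a Lipschitz mapping into $\ell^\infty$. By the metric
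differentiability theorem \cite[Theorem 3.5]{AK}, for a.e.\ $x$ we have
\[
\|g(y)-g(x)\|=\sup_j|\langle\nabla g_j(x),y-x\rangle|+o(|y-x|)\qquad\textrm{as }y\to x.
\]
Almost everywhere in $F_k$ we have $\nabla g_j=\nabla f_j=\rho a_j$, where $\rho$ is the
density of $\mu^a$. The function $w:=\|f-g\|$ is in $\BV_{\loc}(\R^n)$ by
\eqref{eq:sup rule}, and $w^*$ and $\nabla w$ vanish a.e.\ in $F_k$. Since $g$ is
continuous, $\|f^*-g\|\le w^*$ everywhere. Now apply Theorem \ref{thm:fine diff} to $w$.
\end{proof}

The next lemma takes the place of differentiability at Cantor points. Let
\[
\Phi_x(y):=\sgn\langle y-x,\xi(x)\rangle\,\frac{f^*(y)-f^*(x)}{\|f^*(y)-f^*(x)\|}
\]
whenever the denominator is nonzero and finite.

\begin{lemma}\label{lem:increments}
For $\mu^c$-a.e.\ $x$, the mapping $\Phi_x$ is defined in a set of density one at $x$, and
for every $j$ its $j$th coordinate has the approximate limit $\eta_j(x)$ at $x$. If $V$ has
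the RNP, then $\|\Phi_x-\eta(x)\|$ has the approximate limit $0$ at $x$.
\end{lemma}

\begin{proof}
Fix a unit vector $\theta$ and a line $\ell$ with the properties listed in
Section \ref{sec:sections}. For $\nu_\ell$-a.e.\ $x\in\ell\setminus J_f$ we have
$m(t):=\nu_\ell([x,x+t\theta])>0$ for all $t>0$, and by \eqref{eq:slices} and
\eqref{eq:Lebesgue},
\begin{equation}\label{eq:quotient}
\frac{f_j^*(x+t\theta)-f_j^*(x)}{m(t)}=\frac1{m(t)}\int_{[x,x+t\theta]}b_j\,d\nu_\ell\to b_j(x)
\qquad\textrm{for every }j.
\end{equation}
Here $t\searrow0$ avoiding the countably many values for which $x+t\theta\in J_f$. Since
$\sup_j|b_j(x)|=1$, we deduce from \eqref{eq:quotient} and \eqref{eq:oscillation} that
$\|f^*(x+t\theta)-f^*(x)\|/m(t)\to1$. If \eqref{eq:rank one} holds at $x$, then
$b_j(x)=\eta_j(x)\sgn\langle\theta,\xi(x)\rangle$, and so
$(\Phi_x)_j(x+t\theta)\to\eta_j(x)$.

Fix $j$ and consider the Borel function $\Psi(x,y):=\min\{1,|(\Phi_x)_j(y)-\eta_j(x)|\}$,
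with the value $1$ where $\Phi_x(y)$ is undefined. The condition
\begin{equation}\label{eq:rays}
\lim_{r\to0}\frac1r\int_0^r\Psi(x,x+t\theta)\,dt=0
\end{equation}
defines a Borel set of pairs $(x,\theta)$. By the above and \eqref{eq:slices}, for every
$\theta$ it holds at $\mu^c$-a.e.\ $x$ with $\langle\theta,\xi(x)\rangle\ne0$. By Fubini's
theorem, $\mu^c$-a.e.\ $x$ satisfies \eqref{eq:rays} for a.e.\ $\theta$. Polar coordinates
and dominated convergence then give $\int_{B(x,r)}\Psi(x,y)\,dy=o(r^n)$, which is the first
claim.

If $V$ has the RNP, then $b(x):=A(x)\theta/N_x(\theta)$ is Bochner $\nu_\ell$-integrable,
and so the convergence \eqref{eq:quotient} holds in norm. We repeat the argument with
$\Psi(x,y):=\min\{1,\|\Phi_x(y)-\eta(x)\|\}$.
\end{proof}

\begin{lemma}\label{lem:pieces}
Let $\eps>0$ be sufficiently small, depending only on $n$. Then $\mu^c$-almost all of $\R^n$
is covered by countably many Borel sets $E\subset\R^n\setminus J_f$ of the following kind.
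There are an index $j$, a unit vector $e$, and $r_0>10\diam E$ such that $\eta_j>1/2$ in
$E$, and such that the function $u:=f_j^*$ has these properties.
\begin{enumerate}[{\rm(1)}]
\item For every $x\in E$, the set $W_x$ of points $y$ that do not satisfy
\begin{equation}\label{eq:comparison}
0<\|f^*(y)-f^*(x)\|\le2\sgn\langle y-x,e\rangle\,(u(y)-u(x))<\infty
\end{equation}
has measure $\mathcal L^n(W_x\cap B(x,r))\le\eps r^n$ for all $0<r\le r_0$.
\item For every line $\ell$ parallel to $e$, the function $u$ is strictly increasing in
$E\cap\ell$.
\item For every Borel set $G\subset E$ we have
$\mu(G)\le4\int\mathcal L^1(u(G\cap\ell))\,d\ell$, where the integral is over the lines
parallel to $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\notin J_f$ satisfy \eqref{eq:rank one} and the conclusion of
Lemma \ref{lem:increments}, and pick $j$ with $\eta_j(x)>1/2$. Then \eqref{eq:comparison},
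with $\xi(x)$ in place of $e$, holds in a set of density one at $x$. From a fixed countable
dense set of unit vectors, pick $e$ so close to $\xi(x)$ that $\langle\xi(x),e\rangle\ge1/2$
and that the signs of $\langle z,e\rangle$ and $\langle z,\xi(x)\rangle$ differ in a subset
of $B(0,1)$ of measure at most $\eps/2$. Then the estimate in (1) holds with $r_0=1/k$ for
some $k\in\N$. For given $j,e,k$ all of these conditions on $x$ are Borel. Cutting the
resulting sets into pieces of small diameter, we obtain the sets $E$ and property (1).

For (2), let $x\in E$ and $y=x+de\in E$ with $d>0$. The ball $B((x+y)/2,d/2)$ is contained
in $B(x,d)\cap B(y,d)$. As $\eps$ is small, it contains a point $z\notin W_x\cup W_y$, and
then $u(x)<u(z)<u(y)$.

For (3), note that $|D_ef_j|=\eta_j\langle\xi,e\rangle\mu\ge\mu/4$ in $E$. On a.e.\ line
$\ell$, the function $u_\ell:=u|_\ell$ is continuous at the points of $G\cap\ell$. Such a
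point can lie in the boundary of $\{u_\ell>t\}$ only if $u=t$ there. By the one-dimensional
coarea formula and (2),
\[
|Du_\ell|(G\cap\ell)\le\int_{\R}\#\big(G\cap\ell\cap\{u=t\}\big)\,dt=\mathcal L^1(u(G\cap\ell)).
\]
The right-hand side is measurable in $\ell$, because $x\mapsto(\pi_e(x),u(x))$ is an
injective Borel map on $G$ and thus has a Borel image. Integrate over $\ell$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\kappa_f=\infty$ holds $\mu^s$-a.e. By \eqref{eq:order}, it suffices to prove
the following:
\begin{itemize}
\item $\kappa_f\le h_{f^*}^{\ap}$ and $H_{f^*}^{\fine}\le\kappa_f$ hold $\mu^a$-a.e.;
\item $H_{f^*}^{\ap}=\infty$ holds $\mu^c$-a.e.;
\item $h_{f^*}^{\fine}=\infty$ holds $\mu^c$-a.e.\ if $V$ has the RNP;
\item $h_{f^*}^{\fine}=\infty$ holds $\mu$-a.e.\ in $J_f$.
\end{itemize}

\medskip
\textbf{The absolutely continuous part.}
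Take $x$, $\rho$ and $U_0$ from Lemma \ref{lem:metric diff}. Let $\alpha\ge0$ and $\beta>0$
be the minimum and the maximum of $\rho N_x$ on the unit sphere. Suppose $U\ni x$ has
density one at $x$. Then so does $U\cap U_0$. Hence for any unit vector $v$ and small $r$
there are $y_r,z_r\in U\cap U_0$ with $|y_r-x|\le r\le|z_r-x|$, such that both $(y_r-x)/r$
and $(z_r-x)/r$ tend to $v$. It follows that
\[
\liminf_{r\to0}\frac{L_{f^*,U}(x,r)}r\ge\beta\qquad\textrm{and}\qquad
\limsup_{r\to0}\frac{l_{f^*,U}(x,r)}r\le\alpha,
\]
and so $h_{f^*}^{\ap}(x)\ge\beta/\alpha=\kappa_f(x)$.

For the other inequality we can assume that $\alpha>0$. Given $0<\delta<\alpha$, choose
$s>0$ so small that
\[
(\alpha-\delta)|y-x|\le\|f^*(y)-f^*(x)\|\le(\beta+\delta)|y-x|
\qquad\textrm{for all }y\in U:=U_0\cap B(x,s).
\]
Then $H_{f^*,U}(x,r)\le(\beta+\delta)/(\alpha-\delta)$ for small $r$. Thus
$H_{f^*}^{\fine}(x)\le\kappa_f(x)$.

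\medskip
\textbf{The Cantor part: the upper limit.}
Fix $M\in\N$ and put $k:=6M+1$. Let $\eps>0$ be small, depending only on $n$ and $M$. For
$x\in\R^n$ and $r,t>0$, define
\begin{align*}
X(x,r,t)&:=\{y\in B(x,r)\colon\|f^*(y)-f^*(x)\|\ge Mt\},\\
Y(x,r,t)&:=\{y\in B(x,2r)\setminus B(x,r)\colon\|f^*(y)-f^*(x)\|\le t\}.
\end{align*}
For $s>0$, let $P_s$ be the Borel set of points $x$ for which there are no rational numbers
$0<r<s$ and $t>0$ such that both of these sets have measure greater than $\eps r^n$. If a
set $U$ meets both sets, then $H_{f^*,U}(x,r)\ge M$. Therefore every $x$ with
$H_{f^*}^{\ap}(x)<M$ belongs to $P_s$ for all small $s$. It is enough to show that
$\mu^c(P_s)=0$.

Suppose not. Then for one of the sets $E$ of Lemma \ref{lem:pieces}, there is a Borel set
$G\subset E\cap P_s$ with $\mu(G)>0$ and $\diam G<s/3$. We can assume that $e=e_n$. By
Lemma \ref{lem:pieces}(3), there is a vertical line $\ell$ such that $u(G\cap\ell)$ has
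positive measure. Looking near a density point of this set, we find $\tau\in\R$, a rational
$\alpha>0$, and points $x^0,\ldots,x^k\in G\cap\ell$ with
\[
\tau+2i\alpha<u(x^i)<\tau+(2i+1)\alpha,\qquad i=0,\ldots,k.
\]
By Lemma \ref{lem:pieces}(2), these points are in increasing order on $\ell$. Let
$d:=|x^k-x^0|$, and choose $i$ with $|x^{i+1}-x^i|\ge d/k$. Put $x:=x^i$ and $t:=6\alpha$,
and take a rational $r\in[2d,3d]$. Then $r<s$ and $3r<r_0$. Hence the set
$W:=W_{x^0}\cup W_{x^i}\cup W_{x^{i+1}}\cup W_{x^k}$ satisfies
\[
\mathcal L^n(W\cap B(x,2r))\le4\eps(3r)^n.
\]

The points $y\in B(x,2r)\setminus B(x,r)$ with $x^i_n<y_n<x^{i+1}_n$ form a set of measure
at least $r^n/(Ck)$. If such a point is not in $W$, then
$u(x)<u(y)<u(x^{i+1})<u(x)+3\alpha$, and so $y\in Y(x,r,t)$ by \eqref{eq:comparison}.

On the other hand, $u(x^k)-u(x^0)>(2k-1)\alpha>2Mt$. Thus $u(x^k)-u(x)>Mt$ or
$u(x)-u(x^0)>Mt$, and by symmetry we can assume the former. The points $y\in B(x,r)$ with
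$y_n>x_n+r/2$ form a set of measure at least $r^n/C$, and they satisfy $y_n>x^k_n$. If such
a point is not in $W$, then $u(y)>u(x^k)>u(x)+Mt$, and so $y\in X(x,r,t)$.

Thus both $X(x,r,t)$ and $Y(x,r,t)$ have measure at least $r^n/(Ck)-4\eps(3r)^n$. This is
greater than $\eps r^n$ when $\eps$ is small, which contradicts $x\in P_s$.

\medskip
\textbf{The Cantor part: the lower limit.}
Assume that $V$ has the RNP. Apply Lemma \ref{lem:pieces} with a small $\eps$ depending only
on $n$. Fix one of the sets $E$, with its index $j$ and function $u$, and assume that
$e=e_n$. For a point $x$, consider the cylinders
\[
K_r:=\{y\in\R^n\colon|y'-x'|<2r,\ |y_n-x_n|<r/2\},
\]
which are the balls of a norm. By \eqref{eq:Lebesgue}, $\mu^c$-a.e.\ $x\in E$ satisfies
\begin{equation}\label{eq:good point}
\mu(K_r\setminus E)+\int_{K_r}\|A-A(x)\|\,d\mu=o(\mu(K_r))\qquad\textrm{as }r\to0,
\end{equation}
as well as $f^*(x)\in V$, $A(x)=\eta(x)\otimes\xi(x)$, and the conclusion of
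Lemma \ref{lem:increments}. Fix such a point $x$ and a $1$-finely open set $U\ni x$, and
abbreviate $L:=L_{f^*,U}(x,r)$. Note that $L>0$ by Lemma \ref{lem:pieces}(1). If $L=\infty$,
then $H_{f^*,U}(x,r)=\infty$. So from now on $r$ tends to zero through the radii with
$L<\infty$.

\emph{Step 1: a reverse Poincar\'e inequality.} We claim that for all small $r$,
\begin{equation}\label{eq:reverse}
\mu(K_r)\le Cr^{n-1}L.
\end{equation}
Let $y\in E\cap K_r$. The set $\{z\in B(x,r)\colon z_n>x_n+r/2\}$ has measure at least
$r^n/C$, and it is contained in $B(y,4r)$. Its intersection with $W_y$ has measure at most
$\eps(4r)^n$, and its part outside $U$ has measure $o(r^n)$. So for small $r$, independently
of $y$, it contains a point $z\in U\setminus W_y$. Since $z_n>y_n$, we get
$u(y)<u(z)\le u(x)+L$. Symmetrically, $u(y)>u(x)-L$. Lemma \ref{lem:pieces}(3) now gives
$\mu(E\cap K_r)\le Cr^{n-1}L$, and \eqref{eq:reverse} follows from \eqref{eq:good point}.

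\emph{Step 2: the mapping stays close to a line.} Let $\zeta:=\eta(x)/\eta_j(x)\in V$, so
that $\|\zeta\|\le2$, and define
\[
g:=f-f^*(x)-(f_j-u(x))\zeta.
\]
Then $Dg=(A-\zeta\otimes a_j)\mu$. Since $A(x)=\zeta\otimes a_j(x)$, this density has norm
at most $3\|A-A(x)\|$. By \eqref{eq:good point} and \eqref{eq:reverse},
\begin{equation}\label{eq:small variation}
|Dg|(K_r)+\mu(K_r\setminus E)=o(r^{n-1}L).
\end{equation}
Similarly, at almost every point of $U\cap B(x,r)$ where $\Phi_x$ is defined, we have
\[
\|g\|\le L\,\|\Phi_x-(\Phi_x)_j\zeta\|\le3L\,\|\Phi_x-\eta(x)\|.
\]
Let $\delta>0$. By Lemma \ref{lem:increments}, for small $r$ the function
$(\|g\|-\delta L)_+$ vanishes in at least half of the ball $B(x,r/2)\subset K_r$. The
Poincar\'e inequality and \eqref{eq:sup rule} give
$\int_{K_r}(\|g\|-\delta L)_+\,d\mathcal L^n\le Cr|Dg|(K_r)$. Since $\delta$ is arbitrary,
\begin{equation}\label{eq:small norm}
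\int_{K_r}\|g\|\,d\mathcal L^n=o(r^nL).
\end{equation}

\emph{Step 3: the choice of a segment.} Fix $\delta>0$. For $z'\in\R^{n-1}$ with
$r<|z'-x'|<2r$, consider the segment
\[
I:=\{z'\}\times(x_n-r/2,x_n+r/2)\subset K_r\setminus B(x,r).
\]
For a.e.\ $z'$, the line $\ell\supset I$ has the properties of Section \ref{sec:sections}
for both $f$ and $g$, and $g^*=f^*-f^*(x)-(u-u(x))\zeta$ holds on it. We claim that for
small $r$, one such segment satisfies all of the following:
\begin{enumerate}[(a)]
\item $I\subset U$;
\item $\|g^*\|\le\delta L$ in $I$;
\item all jumps of $u|_I$ have size at most $\delta L$;
\item $u-u(x)$ takes both positive and negative values in $I$.
\end{enumerate}
We estimate the measure of the set of $z'$ for which each condition fails. For (a) it is at
most $\capa_1(B(x,3r)\setminus U)=o(r^{n-1})$, by \eqref{eq:projection}. For (b), apply
\eqref{eq:oscillation} to $g$. This bounds $\sup_I\|g^*\|$ by a function of $z'$ whose
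integral is at most
\[
\frac1r\int_{K_r}\|g\|\,d\mathcal L^n+|Dg|(K_r)=o(r^{n-1}L),
\]
by \eqref{eq:small variation} and \eqref{eq:small norm}. For (c), since
$E\cap J_f=\emptyset$, the jumps are bounded by $\nu_\ell(I\setminus E)$, whose integral is
at most $\mu(K_r\setminus E)=o(r^{n-1}L)$. By Chebyshev's inequality, (b) and (c) thus fail
in a set of measure $o(r^{n-1})$. Finally, if (d) fails, then the upper or the lower half of
$I$ lies in $W_x$. This happens in a set of measure at most $2\cdot3^n\eps r^{n-1}$. The
annulus of admissible $z'$ has measure at least $r^{n-1}/C$ and $\eps$ is small, so the
claim follows.

By (d) and the connectedness of $I$, there is $z\in I$ such that $u(x)$ lies between the two
one-sided limits of $u|_I$ at $z$. Then $|u(z)-u(x)|\le\delta L$ by (c). Using (a) and (b),
we get
\[
l_{f^*,U}(x,r)\le\|f^*(z)-f^*(x)\|\le\|g^*(z)\|+2|u(z)-u(x)|\le3\delta L.
\]
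So $H_{f^*,U}(x,r)\ge1/(3\delta)$ for all small $r$. Since $\delta$ and $U$ were arbitrary,
$h_{f^*}^{\fine}(x)=\infty$.

\medskip
\textbf{The jump part.}
Here $V$ is again arbitrary. Up to a $\mu$-null set, $J_f$ is covered by countably many
Lipschitz graphs. Let $\phi\colon\theta^\perp\to\R^n$ be a Lipschitz parametrization of one
of them, with $\pi_\theta(\phi(z))=z$. By Section \ref{sec:sections}, the Borel mapping
$f^*\circ\phi$ takes values in the separable space $V$ almost everywhere. Hence it is
approximately continuous at a.e.\ $z\in\theta^\perp$. The remaining $z$ correspond to a
$\mu$-null subset of the graph.

Let $z$ be a point of approximate continuity with $x:=\phi(z)\in J_f$, and let $U\ni x$ be
$1$-finely open. By \eqref{eq:projection}, the set $\phi^{-1}(U)$ has density one at $z$ in
$\theta^\perp$. So there are points $y_i\in U\setminus\{x\}$ with $f^*(y_i)\to f^*(x)$. As
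$l_{f^*,U}(x,r)\le\|f^*(y_i)-f^*(x)\|$ for $r\le|y_i-x|$, we get $l_{f^*,U}(x,r)\to0$ as
$r\to0$. On the other hand, $x\in J_{f_j}$ for some $j$, and $f_j^*(x)$ is the mean of the
two traces $f_j^\pm(x)$. Since $U$ has density one at $x$,
\[
L_{f^*,U}(x,r)\ge\tfrac12|f_j^+(x)-f_j^-(x)|>0\qquad\textrm{for all }r>0.
\]
Hence $h_{f^*}^{\fine}(x)=\infty$.
\end{proof}

\section{Counterexamples}

We now prove Theorem \ref{thm:sharp}. The next lemma produces a family of curves that branch
at every scale. The device of traversing the same two segments in either order comes from
\cite{Os}.

\begin{lemma}\label{lem:curves}
Let $V_0$ be a Banach space without the RNP. Then there are $\Lambda\ge1$, integers $M_k$
with $M_0=1$ and $M_k/(4M_{k-1})\in\N$, and $\Lambda$-Lipschitz curves
$\gamma_\omega\colon[0,1]\to V_0$, $\omega\in\{0,1\}^{\N}$, starting at $0$, such that the
following hold with $T_k:=[0,1]\cap M_k^{-1}\Z$.
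\begin{enumerate}[{\rm(1)}]
\item If $\omega_i=\tilde\omega_i$ for all $i<k$, then $\gamma_\omega=\gamma_{\tilde\omega}$
in $T_k$.
\item If in addition $\omega_k\ne\tilde\omega_k$, then
$\|\gamma_\omega(t)-\gamma_{\tilde\omega}(t)\|\ge\dist(t,T_k)-2^{-k-1}/M_k$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A space without the RNP contains a bounded set that is not dentable
\cite[Section V.3]{DU}. After scaling, this gives a nonempty bounded set $D_0\subset V_0$
such that every $w\in D_0$ lies in the closed convex hull of $D_0\setminus B(w,2)$. Let
$D:=D_0+B(0,1)$ and $\Lambda:=\sup_{v\in D}\|v\|$. Every $v\in D$ can be written as
\begin{equation}\label{eq:bush}
v=\frac1N\sum_{i=1}^Nv_i\qquad\textrm{with }v_i\in D\textrm{ and }\|v_i-v\|\ge1.
\end{equation}
Indeed, let $v=w+p$ with $w\in D_0$ and $\|p\|<1$. Choose
$w_1,\ldots,w_N\in D_0\setminus B(w,2)$, with repetitions allowed, whose mean is $w+p'$ with
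$\|p'\|<1-\|p\|$. Then take $v_i:=w_i+p-p'$. Clearly $N$ can be replaced by any of its
multiples.

For each word $\sigma\in\{0,1\}^k$ we construct a curve $\gamma_\sigma$ that is affine, with
derivative in $D$, on each interval of the grid $(2M_k)^{-1}\Z$. For the empty word, let
$\gamma_\emptyset(t):=tv$ with any $v\in D$. Suppose the curves are given for the words
$\sigma$ of length $k-1$. Choose a multiple $P_k$ of $4M_{k-1}$ with
$P_k\ge2^{k+1}\Lambda M_{k-1}$. Choose one $N$ such that \eqref{eq:bush} is available for
all of the finitely many derivatives of these curves, and put $M_k:=NP_k$.

Consider an interval of the grid $P_k^{-1}\Z$, on which $\gamma_\sigma'=v$, and divide it
into $N$ equal intervals. On the $i$th of them, let $\gamma_{\sigma0}$ have the derivative
$v$ on the first half and $v_i$ on the second half. Let $\gamma_{\sigma1}$ have these
derivatives in the opposite order. By \eqref{eq:bush}, both curves agree with
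$\gamma_\sigma$ on $P_k^{-1}\Z$. They agree with each other on $T_k$, and
\[
\|\gamma_{\sigma0}(t)-\gamma_{\sigma1}(t)\|\ge\dist(t,T_k)\qquad\textrm{for all }t\in[0,1].
\]

If a word extends $\sigma\in\{0,1\}^k$, then its curve agrees with $\gamma_\sigma$ on the
grid $P_{k+1}^{-1}\Z\supset T_k$. So the two curves differ by at most
$\Lambda/P_{k+1}\le2^{-k-2}/M_k$. Hence the curves along each infinite word $\omega$
converge uniformly to a curve $\gamma_\omega$, and (1) and (2) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $V$ fail the RNP, and let $V_0\subset V$ be a closed hyperplane. Then $V_0$ also fails
the RNP, and we apply Lemma \ref{lem:curves} to it. An equivalent norm changes the
distortion only by a bounded factor, so we can assume that $V=V_0\times\R$ with
$\|(p,s)\|=\|p\|+\Lambda|s|$.

\medskip
\textbf{The construction.}
Fix odd integers $q_k\ge2n+3$ with $q_k\to\infty$ and $\sum_kq_k^{1-n}=\infty$. Let
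$Z_0:=[0,1]$ and $r_0:=1$. Suppose we are given $r_{k-1}$ and a union $Z_{k-1}$ of $M_{k-1}$
disjoint closed intervals. Mark $M_k/M_{k-1}$ interior points in each of these intervals.
Choose $R_k$ such that $r_{k-1}/R_k\in\N$ and the marked points are more than $R_k$ apart,
and put $r_k:=R_k/q_k$. Divide $[0,1]^{n-1}$ into cubes of side length $R_k$, and let $S_k$
be the union of the concentric closed cubes of side length $r_k$. Finally, let
$Z_k\subset Z_{k-1}$ be the union of the closed intervals of length $\delta_k$ centered at
the marked points, where $\delta_k$ is so small that
\begin{equation}\label{eq:thin layers}
\delta_k\le r_k/k\qquad\textrm{and}\qquad
\mathcal H^{n-1}(\partial S_k\times Z_k)\le2^{-k}(2^{-k}r_k)^{n-1}.
\end{equation}

Let $c\colon[0,1]\to[0,1]$ be the continuous nondecreasing function that maps the $i$th
interval of $Z_k$ onto $[(i-1)/M_k,i/M_k]$, for all $i$ and $k$. Outside $Z_k$ it is locally
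constant with values in $T_k$, and $\mathcal L^1(Z_k)\to0$. Let $\omega(x')\in\{0,1\}^{\N}$
be given by $\omega_k(x'):=\chi_{S_k}(x')$. For $x\in\Om:=(0,1)^n$ define
\[
u(x):=c(x_n),\qquad f(x):=\big(\gamma_{\omega(x')}(c(x_n)),\,c(x_n)\big),
\]
and let $u$ and $f$ vanish outside $\Om$.

To see that $f\in\BV(\R^n;V)$, define $f^{(k)}$ in the same way, but with $\omega_i$
replaced by $0$ for $i>k$. By Lemma \ref{lem:curves}(1), $f^{(k)}\to f$ uniformly. The
variation of $f^{(k)}$ in $\Om$ in the direction $e_n$ is at most $2\Lambda$. Inside each
cube of the $r_k$-grid, $f^{(k)}$ does not depend on $x'$. If the words of two adjacent
cubes first differ at the index $i$, then their common face lies in $\partial S_i$. The jump
of $f^{(k)}$ across this face is at most $2\Lambda$, and it vanishes for $x_n\notin Z_i$ by
Lemma \ref{lem:curves}(1). So the variation in each of the other coordinate directions is at
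most $2\Lambda\sum_i\mathcal H^{n-1}(\partial S_i\times Z_i)\le2\Lambda$. As the $f^{(k)}$
are also uniformly bounded, we conclude that $f\in\BV(\R^n;V)$.

The probability measure $\lambda:=\mathcal L^{n-1}\otimes Dc$ on $\Om$ equals $|D^cu|$. It
is singular, it does not charge sets of $\sigma$-finite $\mathcal H^{n-1}$-measure, and
$\lambda\ll|Df|$. Hence $\lambda\ll|D^cf|$, and $\kappa_f=\kappa_u=\infty$ holds
$\lambda$-a.e.

\medskip
\textbf{Proof of (1).}
With respect to $\lambda$, the point $(x',c(x_n))$ is uniformly distributed in the unit
cube. Write $t:=c(x_n)$. By the first Borel--Cantelli lemma, for $\lambda$-a.e.\ $x$ we have
$x'\notin\bigcup_k\partial S_k$, and there is $k_0$ such that
\begin{equation}\label{eq:BC1}
\dist(t,T_k)\ge2^{-k}/M_k\quad\textrm{and}\quad\dist(x',\partial S_k)\ge2^{-k}r_k
\qquad\textrm{for all }k\ge k_0.
\end{equation}
The events
\begin{equation}\label{eq:BC2}
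x'\in S_k\quad\textrm{and}\quad\dist(t,T_k)\ge1/(4M_k)
\end{equation}
have probability $q_k^{1-n}/2$. They are independent, because $R_{k+1}$ divides $r_k$ and
$4M_k$ divides $M_{k+1}$. By the second Borel--Cantelli lemma, $\lambda$-a.e.\ $x$ satisfies
\eqref{eq:BC2} for infinitely many $k$.

Fix a point $x$ with all of these properties, and with $x_n\in\bigcap_kZ_k$. Let $I_k$ be
the interval of $Z_k$ that contains $x_n$. Choose an infinite set $\mathcal K$ of indices
$k\ge k_0$ satisfying \eqref{eq:BC2}, so sparse that
$\sum_{k\in\mathcal K}q_k^{1-n}<\infty$. For $k\in\mathcal K$, let $Q_k$ be the cube of
$S_k$ that contains $x'$. Define
\[
F:=\bigcup_{k\ge k_0}(\partial S_k\times Z_k)\ \cup\
\bigcup_{k\in\mathcal K}\big((S_k\setminus Q_k)\times I_k\big).
\]
Let $\rho>0$. By \eqref{eq:BC1}, the set $\partial S_k\times Z_k$ meets $B(x,\rho)$ only if
$2^{-k}r_k<\rho$, and then its capacity is at most $C2^{-k}\rho^{n-1}$ by
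\eqref{eq:thin layers}. The set $(S_k\setminus Q_k)\times I_k$ meets $B(x,\rho)$ only if
$R_k<2\rho$. In that case the intersection is covered by at most $C(\rho/R_k)^{n-1}$ cubes
of side length $r_k$, and so its capacity is at most $Cq_k^{1-n}\rho^{n-1}$. As $\rho\to0$,
only the tails of two convergent series contribute. Thus $F$ is $1$-thin at $x\notin F$.

Choose a $1$-finely open set $U\ni x$ that is disjoint from $F$ and is contained in a ball
in $\Om$ not meeting $\partial S_k\times\R$ for any $k<k_0$. Then $f$ is continuous at every
$z\in U$, so that $f^*=f$ in $U$. Indeed, if $z'$ lies in no $\partial S_k$, this follows
from Lemma \ref{lem:curves}(1). Otherwise, take the least $k$ with $z'\in\partial S_k$. Then
$z_n\notin Z_k$, and by Lemma \ref{lem:curves}(1), $f$ is constant near $z$.

Let $k\in\mathcal K$ and $r:=nr_k$. Suppose first that $z\in U$ and $|z-x|\le r$. Since
$q_k>2n+1$, the points $z'$ and $x'$ are in the interior of the same cube of the $R_k$-grid,
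and so $\omega_i(z')=\omega_i(x')$ for all $i<k$. Also $c(z_n)\in c(I_k)$, since the other
intervals of $Z_k$ are at a distance greater than $r$ from $x_n$. The curves
$\gamma_{\omega(z')}$ and $\gamma_{\omega(x')}$ agree at the end points of the interval
$c(I_k)$, whose length is $1/M_k$. Hence
\[
\|f(z)-f(x)\|\le3\Lambda/M_k.
\]

Next suppose that $z\in U$ and $|z-x|\ge r$. If $z_n\notin I_k$, then
$\|f(z)-f(x)\|\ge|c(z_n)-t|\ge1/(4M_k)$ by \eqref{eq:BC2}. If $z_n\in I_k$, then
$z'\notin S_k$, because $z\notin F$ and $Q_k\times I_k\subset B(x,r)$. So $\omega(z')$ and
$\omega(x')$ first differ at an index $i$ with $k_0\le i\le k$. By the choice of the norm,
Lemma \ref{lem:curves}(2), \eqref{eq:BC1} and \eqref{eq:BC2},
\[
\|f(z)-f(x)\|\ge\|\gamma_{\omega(z')}(t)-\gamma_{\omega(x')}(t)\|
\ge\tfrac12\dist(t,T_i)\ge\tfrac12\dist(t,T_k)\ge\frac1{8M_k}.
\]
Thus $H_{f^*,U}(x,nr_k)\le24\Lambda$ for all $k\in\mathcal K$, and so
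$h_{f^*}^{\fine}(x)\le24\Lambda$ for $\lambda$-a.e.\ $x$.

\medskip
\textbf{Proof of (2).}
The function $u$ does not involve the curves, so we can take $M_k=4^k$. For
$\lambda$-a.e.\ $x$, there are infinitely many $k$ with $\dist(c(x_n),T_k)\ge1/(4M_k)$. With
$I_k$ as above, let
\[
U:=\Om\setminus\bigcup_{k}\big((\R^{n-1}\times I_k)\setminus B(x,r_k)\big).
\]
If $\rho$ is small and $k$ is the first index with $r_k<\rho$, then
$B(x,\rho)\setminus U\subset\R^{n-1}\times I_k$. By \eqref{eq:thin layers},
$\mathcal L^n(B(x,\rho)\setminus U)\le C\rho^{n-1}\delta_k\le C\rho^n/k$. Thus $U$ has
density one at $x$. For the infinitely many indices $k$ above, we have
$L_{u^*,U}(x,r_k)\le1/M_k$ and $l_{u^*,U}(x,r_k)\ge1/(4M_k)$. Therefore
$h_{u^*}^{\ap}(x)\le4$.
\end{proof}

\end{document}
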